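\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Koll\'ar's injectivity theorem by localization]
{A short proof of Koll\'ar type injectivity by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{injectivity theorem, multiplier ideal sheaves, harmonic forms,
Nakano's identity}
\subjclass[2020]{Primary 32L10; Secondary 32W05.}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Nak}{\operatorname{Nak}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's injectivity theorem, which extends
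Koll\'ar's theorem to multiplier ideal sheaves on compact K\"ahler
manifolds. We apply Nakano's identity in one coordinate ball at a time,
where the singular metric can be smoothed by convolution. The errors caused
by cutting off cancel exactly when the balls are put together. The proof uses
no complete K\"ahler metric on an open subset, no global approximation of the
singular metric, no twisted estimate, and no \v Cech cochains. It also shows
that the metric need not be smooth on a Zariski open set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper begins with a theorem of Koll\'ar.

\begin{thm}[{\cite[Theorem 2.2]{Ko}}]\label{kollar}
Suppose that $N$ is a semi-ample line bundle on a complex projective manifold
$X$, that $k,m\geq 1$, and that $0\neq s\in H^0(X,N^{\otimes k})$. Then
multiplication by $s$ embeds $H^q(X,K_X\otimes N^{\otimes m})$ in
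$H^q(X,K_X\otimes N^{\otimes m+k})$ for all $q$.
\end{thm}

Fujino replaced semi-ampleness by a curvature condition that allows vector
bundles and singular metrics. Our purpose is to give a simpler proof of his
theorem. Throughout, $X$ is connected.

\begin{thm}[{Main Theorem, \cite[Theorem 1.2]{F}}]\label{main}
On a compact K\"ahler manifold $X$ of dimension $n$, consider a holomorphic
vector bundle $E$ and holomorphic line bundles $L$ and $F$. Give $E$ and $L$
smooth hermitian metrics $h_E$ and $h_L$, and give $F$ a singular hermitian
metric $h_F$. Suppose that
\begin{itemize}
\item[(i)] $h_F$ is smooth outside a proper subvariety $Z$;
\item[(ii)] the current $\ii\Theta(F)$ is bounded below by a smooth
$(1,1)$-form on $X$;
\item[(iii)] $\ii(\Theta(E)+\Id_E\otimes\Theta(F))\geq_{\Nak}0$ outside $Z$;
\item[(iv)] for some $\varepsilon>0$, we have
$\ii(\Theta(E)+\Id_E\otimes\Theta(F)-\varepsilon\Id_E\otimes\Theta(L))
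\geq_{\Nak}0$ outside $Z$.
\end{itemize}
Then, for every nonzero $s\in H^0(X,L)$ and every $q\geq 0$, the map
\[
\times s\colon H^q(X,K_X\otimes E\otimes F\otimes\mathcal J(h_F))\to
H^q(X,K_X\otimes E\otimes F\otimes\mathcal J(h_F)\otimes L)
\]
is injective.
\end{thm}

Taking $E=\mathcal O_X$, $F=N^{\otimes m}$ and $L=N^{\otimes k}$ gives
Enoki's theorem. It contains Theorem \ref{kollar}, since semi-ample line
bundles are semi-positive.

\begin{cor}[{\cite[Theorem 0.2]{E}}]
The conclusion of Theorem \ref{kollar} holds for a semi-positive line bundle
$N$ on a compact K\"ahler manifold.
\end{cor}

\begin{say}[Earlier proofs]
For smooth metrics, Enoki used Nakano's identity to show that $s$ carries
harmonic forms to harmonic forms. For a singular metric, the difficulty is to
justify the integration by parts in that identity. Smoothing the metric on
$X$ destroys its positivity and changes the multiplier ideal sheaf.

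Fujino \cite{F}, motivated by Ohsawa \cite{O}, removes $Z$ instead. He
constructs a complete K\"ahler metric on $X\setminus Z$ with bounded local
potentials. He identifies its $L^2$ cohomology with \v Cech cohomology, with
estimates, and then runs Enoki's argument by means of the density lemma for
complete metrics. Matsumura \cite{M}, Fujino--Matsumura \cite{FM} and
Watanabe \cite{Wa} treat more singular metrics by combining complete metrics
with equisingular approximation. Cao, Demailly and Matsumura \cite{CDM} found
a method that avoids harmonic forms; see \cite{ZZ} for a generalization of
their theorem. It solves $\dbar$-equations approximately, through a twisted
Bochner--Kodaira inequality, again on complete K\"ahler manifolds.
\end{say}

\begin{say}[The proof given here]
We keep $X$ and its K\"ahler form fixed, and represent a class by its form
$u$ of least norm for the singular metric. Inside one coordinate ball,
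minimality makes $u$ a strong limit of forms that are almost harmonic for the
convolutions of the metric. Nakano's identity then gives an inequality for
$\chi u$, where $\chi$ is a cut-off function. When we sum over a family with
$\sum\chi_j^2=1$, the terms containing derivatives of $\chi_j$ cancel. Thus
the smoothed metrics are never glued, and their cohomology never appears. The
conclusion is that the curvature annihilates $u$. Inserting the weight
$e^{-|s|^2}$ reduces the theorem to one application of the Leibniz rule.

Apart from standard real and functional analysis, we quote three results:
H\"ormander's theorem on a ball, the finite dimensionality of the cohomology
groups, and Nakano's identity for a smooth metric and a compactly supported
form. The proof in \cite{F} needs all three as well.
\end{say}

\begin{say}[Sources of the ideas]
The use of harmonic forms is Enoki's. That they are annihilated by
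contraction with the gradient of a plurisubharmonic function goes back to
Takegoshi \cite{T}. A weight like $e^{-|s|^2}$ is also used by Chen \cite{C}
for the Ohsawa--Takegoshi theorem.

The statement of our key step, Proposition \ref{key}, is essentially known
through global approximation; see \cite{DPS}, \cite{Wu}, and especially
\cite{Wa}, which also obtains strong convergence from minimality. The closest
work to our local argument is that of Chen, Shao, Wang and Zhou
\cite[Section 3.1]{CSWZ}. They approximate $u$, $\dbar u$ and $\dbar^*u$
simultaneously for locally smoothed weights, and obtain a Siu type inequality
which they use to study the growth of cohomology. The cancellation of cut-off
terms is the IMS localization formula for Schr\"odinger operators; a version
for the $\dbar$-Laplacian is in \cite[Lemma 3.2]{BDS}. Our contribution is to
combine an elementary local minimization with this cancellation, so that the
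global constructions described above become unnecessary.
\end{say}

Section \ref{sec2} recalls the standard facts that we need, and Section
\ref{sec3} proves Theorem \ref{main}. In Section \ref{sec4} we note that the
same proof gives the injectivity theorem of \cite{FM} and the hard Lefschetz
theorem of \cite{DPS}.

\section{Preliminaries}\label{sec2}

Fix a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ and a
holomorphic vector bundle $V$ on $X$. All integrals are taken against
$\omega^n/n!$, and derivatives of forms are taken in the sense of
distributions. Pointwise norms and inner products are written $|\cdot|$ and
$\langle\cdot,\cdot\rangle$, and integrated ones $\|\cdot\|$ and
$\lla\cdot,\cdot\rra$.

\begin{say}[Singular metrics]\label{metrics}
We call a metric $h$ on $V$ \emph{admissible} if locally
$h=h_0e^{-\varphi}$, where $h_0$ is a smooth hermitian metric and
$\varphi\not\equiv-\infty$ is plurisubharmonic. The multiplier ideal sheaf
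$\mathcal J(h)$ consists of the holomorphic germs $g$ for which
$|g|^2e^{-\varphi}$ is locally integrable. We put
\[
\Theta_h=\Theta_{h_0}+\Id_V\otimes(\partial\dbar\varphi)_{\mathrm{ac}},
\]
where the subscript denotes the absolutely continuous part. This form is
defined almost everywhere, and it is the usual curvature wherever $h$ is
smooth.

In a coordinate chart, let $\varphi_k$ be the convolution of $\varphi$ with a
standard radial kernel of radius $1/k$, and put $h_k=h_0e^{-\varphi_k}$. The
$\varphi_k$ are smooth, plurisubharmonic, and decrease to $\varphi$. Hence
\begin{equation}\label{conv}
h_k\nearrow h,\qquad
\ii\Theta_{h_k}\geq_{\Nak}\ii\Theta_{h_0},\qquad
\Theta_{h_k}\to\Theta_h\ \text{ a.e.}
\end{equation}
The last assertion is obvious if $\varphi$ is smooth outside a subvariety. In
general it is Lebesgue's differentiation theorem for measures.
\end{say}

\begin{say}[Nakano's identity]
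We refer to \cite[Chapter VII]{D2} for this paragraph. Let $\Lambda$ be the
adjoint of $\omega\wedge\cdot\,$. For a $1$-form $\theta$, let $\theta^*$ be
the adjoint of $\theta\wedge\cdot\,$. For a smooth metric $h$ with Chern
connection $D'+\dbar$, let $D'^*$ and $\dbar^*$ be the formal adjoints. The
operators $\Lambda$, $\theta^*$ and $D'^*=-{*}\dbar{*}$ \emph{do not depend
on $h$}.

Let $f$ be a $V$-valued $(n,q)$-form and put $B_h=\ii\Theta_h\Lambda$. If $h$
is smooth, $f$ has compact support, and $f$, $\dbar f$, $\dbar^*f$ are square
integrable, then so is $D'^*f$, and
\begin{equation}\label{nakano}
\|D'^*f\|^2+\lla B_hf,f\rra=\|\dbar f\|^2+\|\dbar^*f\|^2 .
\end{equation}
This is Nakano's identity for smooth $f$, and it extends to the stated class
by Friedrichs' lemma on mollifiers \cite[Chapter VIII, \S3]{D2}.

We also need some pointwise formulas. If $\Xi\geq_{\Nak}0$, then
$\langle\Xi\Lambda f,f\rangle\geq0$. For a smooth real function $\chi$, we
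have
\begin{gather}
\dbar^*(\chi f)=\chi\dbar^*f-(\dbar\chi)^*f,\qquad
D'^*(\chi f)=\chi D'^*f-(\partial\chi)^*f,\label{leibniz}\\
|\dbar\chi\wedge f|^2+|(\dbar\chi)^*f|^2=|(\partial\chi)^*f|^2,
\label{clifford}\\
\langle\ii\partial\chi\wedge\dbar\chi\wedge\Lambda f,f\rangle
=|(\dbar\chi)^*f|^2.\label{rankone}
\end{gather}
Formula \eqref{clifford} follows from
$|\theta\wedge f|^2+|\theta^*f|^2=|\theta|^2|f|^2$, since
$|\partial\chi|=|\dbar\chi|$ and $\partial\chi\wedge f=0$.
\end{say}

\begin{say}[Harmonic representatives]
Let $h$ be admissible. Denote by $A^q(V)$ the space of $V$-valued
$(n,q)$-forms $f$ on $X$ such that $f$ and $\dbar f$ are square integrable
for $h$. Since $e^{-\varphi}$ is locally bounded below by a positive
constant, convergence in $L^2$ for $h$ implies convergence of distributions.
So $A^q(V)$ is a Hilbert space for the graph norm. We call $u\in A^q(V)$
\emph{harmonic} if $\dbar u=0$ and $u$ is orthogonal to $\dbar A^{q-1}(V)$.
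\end{say}

The resolution in the next lemma is the one used to prove Nadel's vanishing
theorem (see \cite[Section 5]{D1}).

\begin{lem}\label{dolbeault}
The complex $(A^\bullet(V),\dbar)$ computes
$H^\bullet(X,K_X\otimes V\otimes\mathcal J(h))$, and every class has a
harmonic representative.
\end{lem}

\begin{proof}
The forms $f$ with $f$ and $\dbar f$ locally square integrable for $h$ make
up a complex of fine sheaves, whose global sections are $A^\bullet(V)$. Its
kernel in degree $0$ is $K_X\otimes V\otimes\mathcal J(h)$. By H\"ormander's
theorem \cite[Theorem 4.4.2]{H}, a $\dbar$-closed $(n,q)$-form on a ball,
with $q\geq1$ and with coefficients in $L^2(e^{-\varphi})$, equals $\dbar$ of
a form with coefficients in $L^2(e^{-\varphi})$. Applied to each component in
a local frame of $V$, this shows that the complex is exact in positive
degrees. The first assertion follows.

The sheaf $\mathcal J(h)$ is coherent \cite[(5.7)]{D1}, so the cohomology is
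finite dimensional by the Cartan--Serre theorem. Thus the bounded operator
$\dbar\colon A^{q-1}(V)\to\Ker\dbar\subset A^q(V)$ has finite dimensional
cokernel. By the open mapping theorem its image is closed. Subtracting from a
closed form its orthogonal projection to this image gives a harmonic
representative.
\end{proof}

\section{Proof of the main theorem}\label{sec3}

For a smooth metric, the following proposition is immediate from
\eqref{nakano}. We reduce it to that identity one ball at a time.

\begin{prop}\label{key}
Let $h$ be an admissible metric on $V$ with $\ii\Theta_h\geq_{\Nak}0$ almost
everywhere. If $q\geq1$ and $u\in A^q(V)$ is harmonic, then $D'^*u=0$, and
$\langle B_hu,u\rangle=0$ almost everywhere.
\end{prop}

\begin{proof}
Let $U$ be a coordinate ball so small that the metrics $h_k$ of \ref{metrics}
are defined near $\overline U$ for all large $k$. In Steps \ref{s1} and
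\ref{s2} all integrals are over $U$. A subscript $k$ refers to $h_k$, and a
norm without subscript refers to $h$. By monotone convergence,
$\|f\|_k\nearrow\|f\|$ for every $f$. Moreover,
\begin{equation}\label{lsc}
f_k\to f\text{ as distributions}\quad\Longrightarrow\quad
\|f\|\leq\liminf_k\|f_k\|_k,
\end{equation}
because $\|f\|_l\leq\liminf_k\|f_k\|_l\leq\liminf_k\|f_k\|_k$ for each
fixed $l$.

\begin{step}[Approximation in the ball]\label{s1}
Let $W$ be the space of $V$-valued $(n,q-1)$-forms $w$ on $X$, supported in
$\overline U$, such that $w$ and $\dbar w$ are square integrable for a smooth
metric. For each $k$, it is a Hilbert space with squared norm
$\|w\|_k^2+\|\dbar w\|_k^2$. Let $w_k\in W$ minimize
$\|u-\dbar w\|_k^2+\|w\|_k^2$, and put $u_k=u-\dbar w_k$. Then
\[
\lla u_k,\dbar w\rra_k=\lla w_k,w\rra_k\qquad\text{for all }w\in W.
\]
Letting $w$ run over the test forms on $U$, we see that
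\begin{equation}\label{almost}
\dbar u_k=0,\qquad \dbar^*_ku_k=w_k\qquad\text{on }U.
\end{equation}
Taking $w=w_k$ and expanding $u=u_k+\dbar w_k$, we get
\begin{equation}\label{pyth}
\|u_k\|_k^2+2\|w_k\|_k^2+\|u-u_k\|_k^2=\|u\|_k^2\leq\|u\|^2 .
\end{equation}
In particular $(w_k)$ is bounded in $W$. After passing to a subsequence, it
converges weakly to some $w_\infty\in W$. By \eqref{lsc}, both $w_\infty$ and
$\dbar w_\infty$ are square integrable for $h$, that is,
$w_\infty\in A^{q-1}(V)$. Hence $u$ is orthogonal to $\dbar w_\infty$, which
is supported in $\overline U$, and
\[
\|u\|\leq\|u-\dbar w_\infty\|\leq\liminf_k\|u_k\|_k .
\]
Comparing this with \eqref{pyth}, we obtain
\begin{equation}\label{strong}
\|w_k\|_k\to0,\qquad\|u-u_k\|_k\to0 .
\end{equation}
Passing to a further subsequence, we may assume that $u_k\to u$ almost
everywhere on $U$.
\end{step}

\begin{step}[The local inequality]\label{s2}
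Let $\chi$ be a smooth real function with compact support in $U$. By
\eqref{leibniz} and \eqref{almost}, Nakano's identity applies to $\chi u_k$
and the metric $h_k$. It reads
\begin{multline*}
\|D'^*(\chi u_k)\|_k^2+\int\chi^2\langle B_{h_k}u_k,u_k\rangle_k\\
=\|\dbar\chi\wedge u_k\|_k^2+\|\chi w_k-(\dbar\chi)^*u_k\|_k^2 .
\end{multline*}
By \eqref{strong} and \eqref{clifford}, the right side tends to
$\|(\partial\chi)^*u\|^2$. By \eqref{conv}, there is a constant $C$ with
$B_{h_k}+C\geq0$ on $U$ for all $k$. Add $C\|\chi u_k\|_k^2$, which tends to
$C\|\chi u\|^2$, to both sides. We can then apply Fatou's lemma to the
integral. We can also apply \eqref{lsc} to the first term, because $D'^*$
does not depend on $k$. The result is
\begin{equation}\label{local}
\|D'^*(\chi u)\|^2+\int\chi^2\langle B_hu,u\rangle
\leq\|(\partial\chi)^*u\|^2 .
\end{equation}
\end{step}

\begin{step}[Summation]
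Since $B_h\geq0$ and $\chi$ can be taken equal to $1$ near any given point,
\eqref{local} shows that $D'^*u$ is square integrable on $X$. Choose finitely
many smooth real functions $\chi_j$, each compactly supported in a ball as
above, with $\sum\chi_j^2=1$. Then $\sum\chi_j\partial\chi_j=0$, so the cross
terms coming from \eqref{leibniz} cancel:
\[
\sum_j|D'^*(\chi_ju)|^2=|D'^*u|^2+\sum_j|(\partial\chi_j)^*u|^2 .
\]
The sum of the inequalities \eqref{local} for the $\chi_j$ is therefore
\[
\int_X|D'^*u|^2+\int_X\langle B_hu,u\rangle\leq0 .
\]
Both integrands are nonnegative, so both vanish almost everywhere.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $q=0$ is clear, so let $q\geq1$. Multiplying $s$ by a constant, we
may assume that $\rho:=|s|_{h_L}^2\leq\varepsilon$ on $X$. Put
\[
V=E\otimes F,\qquad h=h_Eh_Fe^{-\rho},\qquad
\Theta=\Theta(E)+\Id_E\otimes\Theta(F).
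\]
By (ii), the metric $h$ is admissible (after a change on a null set), and
$\mathcal J(h)=\mathcal J(h_F)$. On the set where $s\neq0$, which has full
measure, we have $\partial\dbar\log\rho=-\Theta(L)$, that is,
\[
\partial\dbar\rho=\rho^{-1}\partial\rho\wedge\dbar\rho-\rho\,\Theta(L).
\]
The form $\ii(\Theta-\rho\Id\otimes\Theta(L))$ is a convex combination of the
forms in (iii) and (iv). Therefore, almost everywhere,
\[
\ii\Theta_h=\ii(\Theta+\Id\otimes\partial\dbar\rho)
\geq_{\Nak}\Id\otimes\rho^{-1}\ii\partial\rho\wedge\dbar\rho\geq_{\Nak}0 .
\]

Take a class in the kernel of $\times s$, and let $u\in A^q(V)$ be its
harmonic representative. Proposition \ref{key} and \eqref{rankone} give
\begin{equation}\label{contract}
(\dbar\rho)^*u=0\quad\text{a.e.}
\end{equation}
Multiplication by $s$ is a morphism between the resolutions of Lemma
\ref{dolbeault} for $(V,h)$ and $(V\otimes L,hh_L)$. Hence $su=\dbar v$ for
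some $v\in A^{q-1}(V\otimes L)$. The section
$\rho/s=\langle\cdot,s\rangle_{h_L}$ of $L^{-1}$ is smooth on all of $X$. So
$(\rho/s)v$ belongs to $A^{q-1}(V)$, and
\[
\dbar\bigl((\rho/s)v\bigr)=\rho u+\dbar\rho\wedge(v/s)\quad\text{a.e.}
\]
The left side is orthogonal to $u$ because $u$ is harmonic. The last term is
pointwise orthogonal to $u$ by \eqref{contract}. Thus $\int_X\rho|u|^2=0$,
and $u=0$.
\end{proof}

\section{Applications: metrics with arbitrary singularities}\label{sec4}

Theorem \ref{main} yields injectivity and vanishing theorems of Koll\'ar,
Esnault--Viehweg and Kawamata--Viehweg type, as explained in
\cite[Section 4]{F}. Here we record two consequences of the proof itself.
First, the subvariety $Z$ played no role in Section \ref{sec3}. We have
therefore proved the following.

\begin{thm}\label{general}
Theorem \ref{main} remains true without {\rm(i)}, provided that {\rm(iii)}
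and {\rm(iv)} hold almost everywhere with $\Theta(F)$ replaced by its
absolutely continuous part.
\end{thm}

An inequality between currents implies the same inequality between their
absolutely continuous parts. So Theorem \ref{general} contains the
injectivity theorem of Fujino and Matsumura, together with its twist by a
vector bundle.

\begin{cor}[{cf.~\cite[Theorems A and 1.12]{FM}}]
The conclusion of Theorem \ref{main} holds for an arbitrary singular metric
$h_F$ if $E$ is Nakano semi-positive and, for some $\varepsilon>0$, the
currents $\ii\Theta(F)$ and $\ii(\Theta(F)-\varepsilon\Theta(L))$ are
positive.
\end{cor}

Second, we have not yet used the equation $D'^*u=0$ of Proposition \ref{key}.
It gives the hard Lefschetz theorem of Demailly, Peternell and Schneider.

\begin{cor}[{cf.~\cite[Theorem 2.1.1]{DPS}}]
If $h$ is an admissible metric on $V$ with $\ii\Theta_h\geq_{\Nak}0$ almost
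everywhere, then
\[
\omega^q\wedge\cdot\,\colon H^0(X,\Omega_X^{n-q}\otimes V\otimes\mathcal J(h))
\to H^q(X,K_X\otimes V\otimes\mathcal J(h))
\]
is surjective for $0\leq q\leq n$.
\end{cor}

\begin{proof}
We may assume $q\geq1$. A harmonic form $u$ can be written as
$\omega^q\wedge\alpha$, where the $(n-q,0)$-form $\alpha$ is a constant
multiple of $*u$. The equation $D'^*u=0$ says that $\dbar\alpha=0$. Thus
$\alpha$ is holomorphic, and it is square integrable for $h$.
\end{proof}

\end{document}
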